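# Exact solutions of the heterotic G₂ system on contact Calabi–Yau 7-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay and Sá Earp constructed approximate solutions of the heterotic G₂ system on contact Calabi–Yau 7-manifolds. We prove that every compact contact Calabi–Yau 7-manifold with $b_1=0$ carries exact solutions, for suitable bundles and every sufficiently small $\alpha'>0$. On the links of the quintic, sextic and octic threefolds, the second instanton can be taken on the tangent bundle, as in their original formulation. The solutions are smooth and have quantised flux. They define supersymmetric AdS₃ backgrounds whose radius is arbitrarily large compared with the diameter of the 7-manifold.

## 1. Introduction

Let $\varphi$ be a G₂-structure on a compact connected 7-manifold $K$, with $\psi=*\varphi$ and torsion forms
$$d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi .$$
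Put $H=\frac16\tau_0\varphi-\tau_1\lrcorner\psi-\tau_3$. The *heterotic G₂ system* for $\varphi$, a function $\mu$, a constant $\lambda$ and two metric connections $A,\theta$ is
$$
\begin{gathered}
d(e^{-2\mu}\psi)=0,\qquad \tau_0=\tfrac37\lambda,\qquad F_A\wedge\psi=R_\theta\wedge\psi=0,\\
dH=\tfrac{\alpha'}4\left(\operatorname{tr}F_A\wedge F_A-\operatorname{tr}R_\theta\wedge R_\theta\right).
\end{gathered}\tag{1}
$$
Traces are taken on the underlying real bundles. In [LS], $\theta$ is a connection on $TK$. In later work [dSGLS, dBFM, CGMT] its bundle is arbitrary. We treat both versions.

Our connections have special unitary structure groups. We regard $\mathbf A=(A,\theta)$ as a connection on the product principal bundle $p:P\to K$, and write the last equation as $dH=\alpha'\langle F\wedge F\rangle$. Let $CS(\mathbf A)$ be the Chern–Simons form on $P$, so that $dCS(\mathbf A)=p^*\langle F\wedge F\rangle$. The *flux class* of a solution is
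$$\sigma=[\,p^*H/\alpha'-CS(\mathbf A)\,]\in H^3(P;\mathbb R).$$
The flux is *quantised* if $\sigma/4\pi^2$ is integral, as string theory requires.

As in [LS], a *contact Calabi–Yau 7-manifold* is the smooth total space of a circle orbibundle $\pi:K\to V$ over a compact Calabi–Yau 3-orbifold $(V,\omega,\Omega)$, with a connection form $\eta$ such that $d\eta=\omega$. We normalise $\omega^3/6=\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega/4$. The links of Calabi–Yau hypersurfaces in weighted projective 4-spaces are 2-connected examples. The G₂-structures
$$\varphi_\varepsilon=\varepsilon\eta\wedge\omega+\operatorname{Re}\Omega$$
are coclosed, with metric $g_\varepsilon=\varepsilon^2\eta^2+g_V$. They have $\tau_0=\frac67\varepsilon$ and $H_\varepsilon=\varepsilon\operatorname{Re}\Omega-\varepsilon^2\eta\wedge\omega$ [LS, §2.1].

### Previous results

Exact compact solutions with torsion are known from special ansätze. These include nilmanifolds [FIUV, dBFM], homogeneous 3-Sasakian manifolds [OG, dBFM], lifts of six-dimensional solutions [dBFM], and torus bundles over K3 surfaces and orbifolds [CGT, FGM].

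The strongest general result is due to Clarke, Garcia-Fernandez, Moreno and Tipler [CGMT]. They deform a torsion-free G₂-structure with $b_1=0$, coupled to an acyclic instanton satisfying the topological anomaly condition, to large-volume solutions. Their theorem does not apply to links. Indeed $p_1(K)$ is pulled back from $H^4(V;\mathbb R)=[\omega]\cup H^2(V;\mathbb R)$, so it vanishes over $\mathbb R$, and a torsion-free G₂-structure on $K$ would be flat.

On simply connected contact Calabi–Yau manifolds, only approximate solutions were known [LS, dSGLS]; see also [GS]. In [LS] the connection $\theta$ is never an instanton.

In physics, Tringas and Wrase [TW] found heterotic AdS₃ vacua with quantised flux and scale separation on a nilmanifold orbifold. They smear the sources, so only the integrated Bianchi identity is solved.

### New results

Norms of tensors on $K$ are taken with respect to $g_\varepsilon$.

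**Theorem 1.** *Let $K$ be any contact Calabi–Yau 7-manifold with $b_1(K)=0$. There are two special unitary bundles on $K$ and a constant $c>0$ with the following property. For every sufficiently small $\alpha'>0$, system (1) has a smooth solution with quantised flux and with $A,\theta$ non-flat, such that*
$$\varphi=\varphi_\varepsilon+O(\varepsilon)\ \text{ in } C^3,\qquad \lambda=2\varepsilon+O(\varepsilon^2),\qquad\text{where }\varepsilon=\sqrt{c\alpha'}.\tag{2}$$
*Moreover, the number of quantised flux classes realised by solutions is at least a positive constant times $(\alpha')^{-b_3(K)/2}$.*

**Theorem 2.** *In each of the following cases, for every sufficiently small $\alpha'>0$, there is a smooth solution of (1) with quantised flux, satisfying (2) for some $c>0$, in which $\theta$ is a metric connection on $TK$.*

*(a) $K$ is the link of a smooth quintic $\sum x_i^5-t\,x_0x_1x_2x_3x_4=0$. Here $A$ is a non-flat $SU(4)$-instanton, and $\theta$ converges to the pulled-back Levi-Civita connection of $V$.*

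*(b) $K$ is the link of any smooth quintic in $\mathbb P^4$, sextic in $\mathbb P(1,1,1,1,2)$ or octic in $\mathbb P(1,1,1,1,4)$. Here $A$ is trivial.*

*In case (a), if quantisation is not imposed, one can arrange that $\varphi=\varphi_\varepsilon+O(\alpha')$ and that $R_\theta$ differs from the curvature of the Hull connection by $O(\alpha')$.*

A solution with $\lambda\ne0$ defines a supersymmetric background AdS₃$\times K$ with radius proportional to $|\lambda|^{-1}$ [OLMS, CGMT].

**Corollary 3 (scale separation).** *Rescale the solutions satisfying (2) so that $\alpha'=1$, and let $\Lambda_1$ be the first positive eigenvalue of the Laplacian on functions. As $\varepsilon\to0$,*
$$\operatorname{diam}K\asymp\varepsilon^{-1},\qquad |\lambda|^{-1}\asymp\varepsilon^{-2},\qquad |\mathrm{Rm}|+|H|+|F|=O(\varepsilon^2),\qquad \Lambda_1/\lambda^2\to\infty .$$

To our knowledge, these are the first smooth, unsmeared, flux-quantised solutions with this separation of scales.

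Two limitations should be stated. We do not prove that $\theta$ can be placed on $TK$ for every $K$. Also, Corollary 3 concerns the system (1): the circle fibres have bounded length in string units, and we make no claim about higher string corrections.

All three results follow from a general existence theorem, stated in §2. Its proof treats the collapse of $K$ as a perturbation of the exterior derivative on $V\times S^1$. The cohomology jumps in the limit, which leaves a finite-dimensional obstruction. We compute its leading term and remove it by varying the Calabi–Yau moduli, prescribing the flux at the same time.

## 2. The general existence theorem

Assume from now on that $b_1(K)=0$. Then $b_1(V)=0$, so $H^1(\mathcal O_V)=H^2(\mathcal O_V)=0$. The Gysin sequence and hard Lefschetz give $H^3(K;\mathbb R)=\pi^*H^3(V;\mathbb R)$.

Let $L$ be the positive orbifold line bundle associated with $K$. Its pullback to $K$ is canonically trivial. Let $\Gamma$ be a finite group, possibly trivial, acting on $K$ and preserving $\eta$ and $\Omega$.

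Call a $\Gamma$-equivariant holomorphic orbibundle $W\to V$ of rank $r$ *admissible* if:

- $W$ is slope stable with respect to $[\omega]$;
- $\det W$ is equivariantly isomorphic to a power of $L$;
- $H^1(V,\operatorname{End}W)^\Gamma=0$.

Put $D(W)=c_2(W)-\frac{r-1}{2r}c_1(W)^2\in H^4(V;\mathbb R)$.

A stable bundle on a compact Kähler orbifold has a Hermitian–Einstein metric, unique up to scale (Donaldson, Uhlenbeck–Yau; see [Fa] for orbifolds). Pull its connection back to $K$ and subtract a suitable constant multiple of $i\eta\,\mathrm{Id}$. This gives a $\Gamma$-invariant $SU(r)$-connection on $\pi^*W$. Its curvature $F$ is the trace-free part of the original curvature, so it is a primitive $(1,1)$-form pulled back from $V$. By Chern–Weil theory, $[\frac14\operatorname{tr}F\wedge F]=4\pi^2D(W)$.

Let $E,W$ be admissible, and let $\mathbf A_0=(A_0,\theta_0)$ be the resulting connections on $\pi^*E$ and $\pi^*W$, with curvature $F_0$. Assume that
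$$4\pi^2\big(D(W)-D(E)\big)=c\,[\omega]^2\quad\text{for some } c>0.\tag{3}$$
Then $\langle F_0\wedge F_0\rangle=-c\omega^2+d\nu$ for a unique coexact 3-form $\nu$ on $V$. Put $H_*=-c\,\eta\wedge\omega+\nu$.

For $\mathbf A=\mathbf A_0+a$, the transgression form
$$cs(a)=2\langle a\wedge F_0\rangle+\langle a\wedge d_{\mathbf A_0}a\rangle+\tfrac13\langle a\wedge[a\wedge a]\rangle$$
has differential $\langle F\wedge F\rangle-\langle F_0\wedge F_0\rangle$. The flux class of a solution is $\sigma=\sigma_*+p^*q$, where
$$\sigma_*=[p^*H_*-CS(\mathbf A_0)],\qquad q=[H/\alpha'-H_*-cs(a)]\in H^3(K;\mathbb R).$$

**Theorem 4.** *Let $E,W$ be admissible and satisfy (3). There are $\varepsilon_0>0$ and a neighbourhood $\mathcal U$ of $[\operatorname{Re}\Omega]$ in $H^3(K;\mathbb R)^\Gamma$ such that, for all $0<\varepsilon<\varepsilon_0$ and $s\in\mathcal U$, system (1) has a smooth solution with $A$ on $\pi^*E$, $\theta$ on $\pi^*W$, and*
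$$\alpha'=\varepsilon^2/c,\qquad q=\frac c\varepsilon\,s .$$
*With $\delta=\varepsilon^2+|s-[\operatorname{Re}\Omega]|$, it satisfies*
$$\|\varphi-\varphi_\varepsilon\|_{C^3}+\|\mu\|_{C^3}+\|\mathbf A-\mathbf A_0\|_{C^2}=O(\delta),\qquad\lambda=2\varepsilon\big(1+O(\varepsilon+\delta)\big).$$

## 3. G₂ identities

We identify vectors and 1-forms. We use the following standard facts [Br]. For a 1-form $y$,
$$*(y\wedge\varphi)=-y\lrcorner\psi,\qquad *(y\wedge\varphi)\wedge\varphi=-4*y,\qquad(y\lrcorner\varphi)\wedge\varphi=2y\wedge\psi .$$
Every variation of $\varphi$ has the form
$$\dot\varphi=3x\varphi+*(y\wedge\varphi)+\xi,\qquad\dot\psi=4x\psi+y\wedge\varphi-*\xi,\qquad\dot{\mathrm{vol}}=7x\,\mathrm{vol},\tag{4}$$
with $x$ a function and $\xi\in\Omega^3_{27}$. For a 4-form $\chi$, define the 1-form $b_\varphi(\chi)$ by $\pi_7\chi=b_\varphi(\chi)\wedge\varphi$.

For any pair $(\varphi,\mu)$, define a function $h$ and a 3-form $H$ by
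$$d\varphi\wedge\varphi=6h\,\mathrm{vol},\qquad H=h\varphi-e^{2\mu}*d(e^{-2\mu}\varphi).\tag{5}$$
Then $h=\frac76\tau_0$ and $H\wedge\psi=h\,\mathrm{vol}$. If $\Psi=e^{-2\mu}\psi$ is closed, then $\tau_1=\frac12d\mu$ and $\tau_2=0$, and $H$ agrees with the form in §1. For a solution of (1), $\lambda=2h$.

The next lemma is known; see [CGMT, Lemma 2.3 and the proof of Proposition 2.14]. We give a short proof suggested by the superpotential of [OLMS].

**Lemma 5.** *If $d\Psi=0$, then $b_\varphi(dH)=-\frac12dh$. If $F\wedge\psi=0$, then $b_\varphi\langle F\wedge F\rangle=0$.*

*Proof.* Put $\Phi=e^{-\mu}\varphi$, so that $d\Phi=e^{-\mu}(\tau_0\psi+\tau_1\wedge\varphi+*\tau_3)$. For any variation of $(\varphi,\mu)$, (4) gives
$$H\wedge\dot\Psi-d\Phi\wedge\dot\Phi=e^{-2\mu}\big(h(4x-2\dot\mu)-6h(3x-\dot\mu)\big)\mathrm{vol}=-2h\,(e^{-2\mu}\mathrm{vol})^{\displaystyle\cdot},$$
because the terms $4\langle\tau_1,y\rangle+\langle\tau_3,\xi\rangle$ cancel.

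Take the variation to be $\mathcal L_X$, with $X$ compactly supported. We have $\int d\Phi\wedge\mathcal L_X\Phi=\frac12\int\mathcal L_X(\Phi\wedge d\Phi)=0$ and $\mathcal L_X\Psi=d(X\lrcorner\Psi)$. Hence
$$\int dH\wedge(X\lrcorner\Psi)=2\int X(h)\,e^{-2\mu}\mathrm{vol}.$$
The first claim follows, since $\chi\wedge(X\lrcorner\psi)=-4\,b_\varphi(\chi)(X)\,\mathrm{vol}$ for every 4-form $\chi$. For the second, contract the zero 8-form $\langle F\wedge F\rangle\wedge\psi$ with $X$. ∎

**Lemma 6.** *Let $\varphi$ be torsion-free, and put $\operatorname{curl}\beta=*(d\beta\wedge\psi)$.*

*(i) For every 1-form $\beta$, we have $b_\varphi\big(d*(\beta\wedge\varphi)\big)=\frac12\operatorname{curl}\beta$.*

*(ii) Let $\chi=4u\psi+\beta\wedge\varphi+\chi_{27}$ be any 4-form. Vary $(\varphi,0)$ so that $\dot\Psi=\chi$ and $\dot\mu=14u$. Then $\dot h=\frac23d^*\beta$, and*
$$\dot H+2\dot h\,\varphi+2*(\operatorname{curl}\beta\wedge\varphi)=d^*\chi-2d(\beta\lrcorner\varphi).$$

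*Proof.* Apply (4) to $\mathcal L_\beta\varphi=d(\beta\lrcorner\varphi)$ and $\mathcal L_\beta\psi=-d*(\beta\wedge\varphi)$. Here $7x=-d^*\beta$. Wedging the first form with $\varphi$ gives $-4*y=2d\beta\wedge\psi$, so $y=-\frac12\operatorname{curl}\beta$. This proves (i). Eliminating $\xi$ gives
$$*d*(\beta\wedge\varphi)=d(\beta\lrcorner\varphi)+(d^*\beta)\varphi+*(\operatorname{curl}\beta\wedge\varphi).\tag{6}$$

In (ii), $\dot\psi=\chi+28u\psi$. By (4), $\dot\varphi=24u\varphi+*(\beta\wedge\varphi)-*\chi_{27}$. Therefore
$$6\dot h\,\mathrm{vol}=d(\dot\varphi\wedge\varphi)=4\,d^*\beta\,\mathrm{vol},\qquad(e^{-2\mu}\varphi)^{\displaystyle\cdot}=-*\chi+2*(\beta\wedge\varphi).$$
So $\dot H=\dot h\varphi+d^*\chi-2*d*(\beta\wedge\varphi)$. Now substitute (6). ∎

## 4. Proof of Theorem 4

### Step 0. A fixed space for all $\varepsilon$

On $V\times S^1$, put $e_0=dt$ and $\iota=\partial_t\lrcorner$. All forms in this section are invariant under $\Gamma$ and under translation in $t$. Define
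$$d_\varepsilon=d+\varepsilon\,\omega\wedge\iota .$$
This is an antiderivation with $d_\varepsilon^2=0$, and it satisfies Stokes' theorem.

For $\varepsilon\neq0$, the substitution $e_0\mapsto\varepsilon\eta$ identifies our forms with the invariant forms on $K$, and $d_\varepsilon$ with the exterior derivative of $K$. The same applies to forms with values in $\operatorname{ad}P$, since this bundle and its connection are pulled back from $V$. In particular, Lemma 5 holds for every $d_\varepsilon$.

Under this substitution, $\varphi_\varepsilon$ corresponds to the fixed structure
$$\varphi_\circ=e_0\wedge\omega+\operatorname{Re}\Omega,\qquad\psi_\circ=\tfrac12\omega^2-e_0\wedge\operatorname{Im}\Omega,$$
which is torsion-free for $d$. The symbols $*$, $d^*$, $\Delta$ and $\operatorname{curl}$ now refer to $\varphi_\circ$. We use Hodge theory and Schauder estimates on the compact orbifold $V\times S^1$.

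Let $\Pi$ be the projection onto the harmonic forms $\mathcal H^k=\mathcal H^k_V\oplus e_0\wedge\mathcal H^{k-1}_V$. It commutes with $\iota$ and with $\omega\wedge$, so
$$\Pi d_\varepsilon=\varepsilon\,\omega\wedge\iota\Pi.\tag{7}$$
Every element of $\mathcal H^4$ is $d_\varepsilon$-closed, because $\mathcal H^5_V=0$. Throughout, $\alpha'=\varepsilon^2/c$.

### Step 1. A modified elliptic system

The parameters are $\varepsilon\in\mathbb R$ and $z\in\mathcal H^4$. The unknowns are a coexact 3-form $\gamma$ of class $C^{4,1/2}$, and an $\operatorname{ad}P$-valued 1-form $a$ and 0-form $\zeta$ of class $C^{2,1/2}$. All are small. Write
$$\chi=d\gamma=4u\psi_\circ+\beta\wedge\varphi_\circ+\chi_{27},$$
and set
$$\Psi=\psi_\circ+z+d_\varepsilon\gamma,\qquad\mu=14u,\qquad\mathbf A=\mathbf A_0+a.$$
Then $d_\varepsilon\Psi=0$, and $\mu$ has mean zero. Let $\varphi$ be the G₂-structure near $\varphi_\circ$ whose dual 4-form is $e^{2\mu}\Psi$.

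Define $h$ and $H$ by (5), using $d_\varepsilon$ and $*_\varphi$. Define the covariant derivative $d_{\mathbf A,\varepsilon}$, the curvature $F$ and the form $cs(a)$ using $d_\varepsilon$ as well. Let $\tilde h$ be $h$ minus its mean, and let $Y=\operatorname{curl}\beta$. Put
$$H'=H+2\tilde h\,\varphi_\circ+2*(Y\wedge\varphi_\circ),\qquad\mathcal R=d_\varepsilon H'-\alpha'\langle F\wedge F\rangle .$$
The added terms are of DeTurck type. Related devices are Grigorian's modified coflow [Gr] and the heterotic monopoles of [CGMT]. Note that
$$\mathcal R=d_\varepsilon Z,\qquad\text{where}\quad Z=H'+\varepsilon\,e_0\wedge\omega-\alpha'\big(\nu+cs(a)\big).\tag{8}$$

Consider the equations
$$d^*\mathcal R=0,\qquad *(F\wedge\Psi)+d_{\mathbf A,\varepsilon}\zeta=0,\qquad d_{\mathbf A_0}^*a=0.\tag{9}$$
Their left sides define a smooth map into $C^{0,1/2}_{\rm coexact}\times C^{1,1/2}\times C^{1,1/2}$, which vanishes at the origin. Its derivative there in $(\gamma,a,\zeta)$ is block triangular.

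By Lemma 6(ii), $\dot h$ has mean zero and the linearisation of $H'$ is
$$\chi\mapsto d^*\chi-2d(\beta\lrcorner\varphi_\circ).\tag{10}$$
So the first diagonal block is $\gamma\mapsto d^*dd^*d\gamma=\Delta^2\gamma$, an isomorphism on coexact forms.

The second diagonal block is the self-adjoint elliptic operator
$$(a,\zeta)\mapsto\big(*(d_{\mathbf A_0}a\wedge\psi_\circ)+d_{\mathbf A_0}\zeta,\ d^*_{\mathbf A_0}a\big).$$
We check that its kernel is zero, omitting the subscript $\mathbf A_0$. Applying $d^*$ to the first component shows that $\zeta$ is parallel. Stable bundles are simple, so $\zeta=0$. Write $a=a_V+ve_0$. The remaining equations are
$$da_V\wedge\omega^2=0,\qquad d^*a_V=0,\qquad \tfrac12\,dv\wedge\omega^2+da_V\wedge\operatorname{Im}\Omega=0 .$$
The $(3,2)$-part of the last equation is $\partial v\wedge\omega^2=i\,\bar\partial a_V^{0,1}\wedge\Omega$. Applying $\bar\partial$ gives $\partial^*\partial v=0$. As $v$ is skew-Hermitian, it is parallel, and so it vanishes. The three equations now say that $a_V^{0,1}$ is $\bar\partial$-harmonic. It is $\Gamma$-invariant, so it vanishes by admissibility.

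The implicit function theorem therefore solves (9) for $(\gamma,a,\zeta)$, smoothly in small $(\varepsilon,z)$. From now on, all quantities are evaluated on this solution.

### Step 2. The remaining obstruction

The Bianchi identity for $F$ and $d_\varepsilon\Psi=0$ turn the second equation of (9) into $d_{\mathbf A,\varepsilon}*d_{\mathbf A,\varepsilon}\zeta=0$. Integrating by parts with a positive invariant inner product gives $d_{\mathbf A,\varepsilon}\zeta=0$. Hence
$$F\wedge\Psi=0.\tag{11}$$

The form $\mathcal R^\perp=\mathcal R-\Pi\mathcal R$ is coclosed, $d_\varepsilon$-closed and orthogonal to $\mathcal H^4$. Thus
$$\|\mathcal R^\perp\|_{L^2}\le C\|d\mathcal R^\perp\|_{L^2}\le C'|\varepsilon|\,\|\mathcal R^\perp\|_{L^2}.$$
For small $\varepsilon$ it vanishes. By (7) and (8),
$$\mathcal R=\varepsilon\,\omega\wedge\iota\Pi Z.\tag{12}$$

Next we claim that
$$\|\tilde h\|_{W^{1,2}}+\|Y\|_{W^{1,2}}\le C\|\mathcal R\|_{L^2}.\tag{13}$$
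By (11) and Lemmas 5 and 6(i),
$$
b_\varphi(\mathcal R)=-\tfrac12d\tilde h+2\,b_\varphi\Big(d_\varepsilon\big(\tilde h\varphi_\circ+*(Y\wedge\varphi_\circ)\big)\Big)=\tfrac32d\tilde h+\operatorname{curl}Y+\mathcal E,
$$
where
$$\|\mathcal E\|_{L^2}\le C\big(|\varepsilon|+\|\varphi-\varphi_\circ\|_{C^0}\big)\big(\|\tilde h\|_{W^{1,2}}+\|Y\|_{W^{1,2}}\big).$$
Every curl is coexact, so $d\tilde h$ and $\operatorname{curl}Y$ are $L^2$-orthogonal. The identity $\int dY\wedge dY\wedge\varphi_\circ=0$ gives
$$\|\operatorname{curl}Y\|_{L^2}^2=3\|\pi_7dY\|_{L^2}^2=\|dY\|_{L^2}^2 .$$
Since $\tilde h$ has mean zero and $Y$ is coexact, the Poincaré inequality lets us absorb $\mathcal E$. This proves (13).

Consequently, **if $\varepsilon>0$ and $\iota\Pi Z=0$, we have a solution of (1) on $K$.** Indeed, in that case $\mathcal R=0$ by (12), and then (13) shows that $h$ is constant and $H'=H$.

### Step 3. At $\varepsilon=0$ the solution is torsion-free

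Let $\varepsilon=0$. By (12) and (13), $h$ is constant, $H'=H$ and $dH=0$. Put $w=e^{-2\mu}$. For every $\varepsilon$, (5) reads
$$w*_\varphi H=h\Psi-d_\varepsilon(w\varphi).\tag{14}$$
Wedge this with the closed forms $H$ and $\varphi_\circ$ and integrate:
$$\int w|H|_\varphi^2\,\mathrm{vol}_\varphi=h^2\int w\,\mathrm{vol}_\varphi,\qquad\int w\langle H,\varphi_\circ\rangle_\varphi\,\mathrm{vol}_\varphi=h\int\Psi\wedge\varphi_\circ .$$
Cauchy–Schwarz gives $(7+o(1))|h|\le(\sqrt7+o(1))|h|$ as $z\to0$. So for small $z$ we have $h=0$, and hence $H=0$.

All torsion forms therefore vanish, and $\mu=0$. We denote this torsion-free structure by $\varphi^z$. It satisfies $[\psi^z]=[\psi_\circ]+z$.

### Step 4. The leading term of the obstruction

By Step 3, $Z$ vanishes when $\varepsilon=0$. Hence
$$\mathcal S(\varepsilon,z)=\varepsilon^{-1}\Pi Z\in\mathcal H^3$$
extends smoothly across $\varepsilon=0$.

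**Proposition 7.** *We have $\mathcal S(0,0)=\operatorname{Re}\Omega$, and $\partial_z\mathcal S(0,0):\mathcal H^4\to\mathcal H^3$ is an isomorphism.*

*Proof.* Let a dot denote $\partial_\varepsilon$ at $\varepsilon=0$, with $z$ fixed. By (12), $\mathcal R=O(\varepsilon^2)$. By (13), $\tilde h$ and $Y$ are also $O(\varepsilon^2)$. It follows that $\dot h$ is constant, $\dot H'=\dot H$ and $d\dot H=0$. Identifying harmonic forms with their classes, we get
$$\mathcal S(0,z)=[\dot H+e_0\wedge\omega].$$

The metric of $\varphi^z$ is Ricci-flat, so its Killing field $\partial_t$ is parallel by Bochner's theorem. Let $\rho$ be the constant length of $\partial_t$, and let $e_z$ be the dual unit 1-form. Then
$$\varphi^z=e_z\wedge\omega_z+\operatorname{Re}\Omega_z$$
for a Calabi–Yau structure $(\omega_z,\Omega_z)$ on $V$. Since $b_1(V)=0$, we have $[e_z]=\rho[e_0]$, and this structure has $h^{2,0}=0$. Its harmonic representative of $[\omega]$ is therefore $\ell\omega_z+\varpi$, where $\varpi$ is primitive of type $(1,1)$ and
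$$\ell=\frac{[\omega]\,[\omega_z]^2}{[\omega_z]^3}.$$

Differentiating (14) gives
$$*_{\varphi^z}\dot H=\dot h\,\psi^z-\rho\,\omega\wedge\omega_z+(\text{exact}).$$
So $\dot H$ is harmonic for $\varphi^z$. Taking harmonic representatives yields
$$*_{\varphi^z}\dot H=\dot h\,\psi^z-\rho\ell\,\omega_z^2-\rho\,\varpi\wedge\omega_z,$$
that is,
$$\dot H=\dot h\,\varphi^z-2\rho\ell\,e_z\wedge\omega_z+\rho\,e_z\wedge\varpi .$$
The identity $H\wedge\psi=h\,\mathrm{vol}$ gives $7\dot h-6\rho\ell=\dot h$, so $\dot h=\rho\ell$. Hence
$$\mathcal S(0,z)=\rho\ell\,[\operatorname{Re}\Omega_z]+[e_0]\cup\big((1+\rho^2)[\omega]-2\rho^2\ell\,[\omega_z]\big).\tag{15}$$
At $z=0$ we have $\rho=\ell=1$, which proves the first claim.

Now let a prime denote the derivative at $z=0$ in a direction $z'$ that lies in the kernel. Write $[\omega_z]'=k[\omega]+\kappa$, with $k\in\mathbb R$ and $\kappa$ primitive. Then $\ell'=-k$.

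The $e_0$-component of the derivative of (15) is $-2\rho'[\omega]-2\kappa$. So $\rho'=0$ and $\kappa=0$. The other component then gives $[\operatorname{Re}\Omega_z]'=k[\operatorname{Re}\Omega]$. The class $[\Omega_z]'$ lies in $H^{3,0}\oplus H^{2,1}$, on which taking real parts is injective. Thus $[\Omega_z]'=k[\Omega]$.

Differentiating $\int\omega_z^3/6=\int\operatorname{Re}\Omega_z\wedge\operatorname{Im}\Omega_z/4$ gives $3k=2k$, so $k=0$. Therefore
$$z'=\big[\tfrac12\omega_z^2-\rho\,e_0\wedge\operatorname{Im}\Omega_z\big]'=0 .$$
Finally, $\dim\mathcal H^4=\dim\mathcal H^3$ by the Hodge star. ∎

### Step 5. Removing the obstruction and fixing the flux

Let $s\in\mathcal H^3_V$ be close to $\operatorname{Re}\Omega$. By Proposition 7, the equation
$$\mathcal S(\varepsilon,z)=s$$
has a solution $z(\varepsilon,s)$ depending smoothly on $(\varepsilon,s)$. Since $\iota s=0$, Step 2 gives a solution of (1) for each small $\varepsilon>0$.

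For this solution, (8) shows that $Z$ represents $\alpha'q$ on $K$. The closed form $Z-\varepsilon s$ has zero harmonic projection, so it pairs to zero with the closed forms in $e_0\wedge\mathcal H^3_V$. These forms detect every class in $H^3(K;\mathbb R)^\Gamma=\pi^*\mathcal H^3_V$. Hence $\alpha'q=\varepsilon s$, which is the required value of $q$.

### Step 6. Smoothness and estimates

The form $\chi$ satisfies
$$d_\varepsilon H'+d^*d\chi=\alpha'\langle F\wedge F\rangle .$$
This is a quasilinear second-order system in $\chi$. By (10), which holds for arbitrary 4-forms, its principal symbol is uniformly close to that of $\Delta$. The other terms involve at most one derivative of $\chi$ and $a$, and at most two derivatives of $\gamma$.

The form $\gamma$ has one more derivative than $\chi$, since $d\gamma=\chi$ and $d^*\gamma=0$. The last two equations of (9) form a first-order elliptic system in $(a,\zeta)$. So if $\chi,a,\zeta\in C^{k,1/2}$ with $k\ge2$, Schauder theory puts them in $C^{k+1,1/2}$. The solution is therefore smooth.

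For the estimates, first take $z=0$. At $(\gamma,a,\zeta)=0$ we have $H'=H_\varepsilon$ and $Z=\varepsilon\operatorname{Re}\Omega-\alpha'\nu$, so (9) holds up to $O(\varepsilon^2)$. The solution of (9) at $(\varepsilon,0)$ is thus $O(\varepsilon^2)$. By (10), it has
$$Z=\varepsilon\operatorname{Re}\Omega-\alpha'\nu+d^*\chi-2d(\beta\lrcorner\varphi_\circ)+O(\varepsilon^3).$$
Hence $\mathcal S(\varepsilon,0)=\operatorname{Re}\Omega+O(\varepsilon^2)$. It follows that $z(\varepsilon,s)=O(\delta)$, and then $(\gamma,a,\zeta)=O(\delta)$.

The constant $h/\varepsilon$ depends smoothly on $(\varepsilon,s)$ and equals $\rho\ell$ at $\varepsilon=0$. This gives the estimate for $\lambda=2h$.

Finally, the Levi-Civita connection of $g_\varepsilon$ differs from the product connection by $\varepsilon$ times a fixed parallel tensor [LS, §3.1]. So the $C^k$ norms of invariant tensors on $(K,g_\varepsilon)$ and on $V\times S^1$ are uniformly equivalent. This proves Theorem 4. ∎

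## 5. Admissible bundles always exist

The local groups of $V$ lie in $SU(3)$, so its orbifold locus has complex codimension at least two. By Baily's embedding theorem, the underlying space is a normal projective variety, and some power $L_0$ of $L$ is a very ample line bundle on it. Because of the codimension bound, slope stability of a vector bundle on this variety agrees with orbifold stability.

For an ample, globally generated line bundle $N$, put $U=H^0(N)$ and define the syzygy bundle $M_N$ by
$$0\to M_N\to U\otimes\mathcal O\to N\to0.\tag{16}$$
If $r$ is its rank, then
$$\det M_N=N^{-1},\qquad D(M_N)=\frac{r+1}{2r}\,c_1(N)^2.\tag{17}$$

**Lemma 8.** $H^1(\operatorname{End}M_N)=0$.

*Proof.* From (16) and $H^1(\mathcal O)=0$ we get $H^0(M_N)=H^1(M_N)=0$. Tensoring the dual of (16) with $M_N$ then embeds $H^1(\operatorname{End}M_N)$ in $H^2(M_N\otimes N^{-1})$. By (16), the latter group lies in an exact sequence between $H^1(\mathcal O)=0$ and $U\otimes H^2(N^{-1})$. The last group is zero by Kodaira vanishing. ∎

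For smooth varieties, part (i) of the next lemma is a case of a conjecture of Ein, Lazarsfeld and Mustopa [ELM], proved by Rekuski [Re]. We need singular $V$, so we give a proof. It uses the same strategy of bounding ranks by numbers of sections.

**Lemma 9.** *(i) The bundle $M_{L_0^n}$ is stable for all large $n$.*

*(ii) If $V$ is smooth and $N$ generates $\operatorname{Pic}V$, then $M_N$ is stable.*

*Proof.* Let $S\subset M_N$ be saturated, with $0<\operatorname{rk}S<\operatorname{rk}M_N$. The sheaf $Q=(U\otimes\mathcal O)/S$ is torsion-free and generated by $U$. Also $U$ embeds in $H^0(Q)$, since $H^0(S)=0$. Put $k=\operatorname{rk}Q$ and $J=(\Lambda^kQ)^{**}$.

General sections $u_1,\dots,u_{k-1}\in U$ are pointwise independent in $Q$ outside a set of codimension two. If $u\in U$ satisfies $u\wedge u_1\wedge\dots\wedge u_{k-1}=0$, then $u=\sum f_iu_i$ outside that set. The functions $f_i$ are constant by normality. So the map $U\to H^0(J)$ given by this wedge product has kernel of dimension $k-1$, and
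$$\operatorname{rk}S=\dim U-k\le h^0(J)-1.\tag{18}$$
In particular $h^0(J)\geq2$, so $d:=\deg J=-\deg S$ is positive. If $d\ge\deg N$, then $S$ has smaller slope than $M_N$. This proves (ii).

For (i), measure degrees with $L_0$ and put $m=L_0^3$. It remains to treat the integers $1\le d\le nm-1$. Two general members of $|L_0|$ meet in a smooth connected curve $C$ in the smooth locus. By adjunction, $C$ has genus $m+1$. Filtering sections by their order of vanishing along $C$ gives
$$h^0(J)\le\sum_{j\ge0}(j+1)\,h^0\big(C,J\otimes L_0^{-j}\big).$$
The line bundle in the $j$-th term has degree $d-jm$. Its space of sections has dimension $d-(j+1)m$ if this degree exceeds $2m$, and dimension zero if the degree is negative. There are at most three other values of $j$. They satisfy $j\le d/m$, and for them the dimension is at most $2m+1$.

With $x=d/m$, and constants independent of $J$ and $n$, we obtain
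$$h^0(J)\le m\sum_{1\le i\le x}i(x-i)+C_1d\le\frac{d^3}{6m^2}+C_2d .$$
Together with (18), this gives
$$\frac{\operatorname{rk}S}{d}\le\frac16\Big(n-\frac1m\Big)^2+C_2 .$$

By Serre duality, the Hilbert polynomial of $L_0$ is odd. Hence $h^0(L_0^n)=mn^3/6+O(n)$, and
$$\frac{\operatorname{rk}M_{L_0^n}}{nm}=\frac{n^2}6+O(1).$$
For large $n$, this exceeds $\operatorname{rk}S/d$ for every such $S$. That is the stability inequality. ∎

## 6. Proofs of the main results

Call $\pi^*W$ *equivariantly stably trivial* if $\pi^*W\oplus\underline{\mathbb C}^{k}\cong\underline{\mathbb C}^{n}$ equivariantly, for some unitary representations of $\Gamma$ on $\mathbb C^k$ and $\mathbb C^n$.

**Lemma 10.** *In Theorem 4, suppose that $\pi^*E$ and $\pi^*W$ are equivariantly stably trivial. Then the flux is quantised whenever $q$ lies in a certain translate of a full lattice in $H^3(K;\mathbb R)^\Gamma$.*

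*Proof.* Take the stable trivialisation to be unitary. Completing a frame of $\pi^*W$ by the standard basis of $\mathbb C^k$ defines a map $P\to U(n)$. The action of $\Gamma$ changes this map only by left and right translations. So the primitive generator of $H^3(U(n);\mathbb Z)$ pulls back to an invariant integral class. This class restricts to a generator on the corresponding special unitary factor of the fibre. The same holds for $E$.

On a fibre, $\sigma_*/4\pi^2$ restricts, up to sign, to the difference of these two generators. Hence there is an invariant class $\sigma_1$, with $\sigma_1/4\pi^2$ integral, that agrees with $\sigma_*$ on the fibres.

The fibre $G$ is 2-connected, so the sequence
$$0\to H^3(K;\mathbb R)\to H^3(P;\mathbb R)\to H^3(G;\mathbb R)$$
is exact. Thus $\sigma_1=\sigma_*+p^*q_1$ with $q_1$ invariant. Every $q\in q_1+4\pi^2H^3(K;\mathbb Z)^\Gamma$ gives quantised flux. ∎

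In this situation, choose a point $q$ of the translated lattice nearest to $(c/\varepsilon)[\operatorname{Re}\Omega]$. Then $s=\varepsilon q/c$ is within $O(\varepsilon)$ of $[\operatorname{Re}\Omega]$. So **Theorem 4 gives a solution with quantised flux satisfying (2), for every small $\alpha'$.**

### Proof of Theorem 1

Take $\Gamma$ trivial, $n$ large, $E=M_{L_0^n}$ and $W=M_{L_0^{2n}}$. These bundles are admissible by Lemmas 8 and 9.

By (17), $D(E)$ and $D(W)$ are positive multiples of $c_1(L_0)^2$. The first coefficient is at most $n^2$ and the second exceeds $2n^2$, so (3) holds. Both pullbacks are stably trivial by (16). Theorem 4 and Lemma 10 now give the solution.

The connections $A_0$ and $\theta_0$ are non-flat because $D(E)$ and $D(W)$ are nonzero. So the nearby connections $A$ and $\theta$ are non-flat too. Finally, the set $(c/\varepsilon)\,\mathcal U$ contains at least a positive constant times $\varepsilon^{-b_3(K)}$ points of the translated lattice. ∎

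### Proof of Theorem 2

In all cases $K$ is 2-connected, so $L=\mathcal O(1)$ generates $\operatorname{Pic}V$. It is globally generated, with five sections for the quintic and four for the sextic and octic. By Lemmas 8 and 9(ii), the bundle $M=M_{\mathcal O(1)}$ is stable and has $H^1(\operatorname{End}M)=0$. Its rank is 4 or 3.

**(b)** Take $\Gamma$ trivial, $E=\mathcal O$ and $W=M$. Condition (3) holds by (17), and Lemma 10 applies by (16). It remains to move $\theta$ to $TK$.

Use the inclusions $SU(3)\subset SU(4)=\mathrm{Spin}(6)\subset\mathrm{Spin}(7)$. The trace form of $\mathbb R^7$ restricts to the real trace form of $\mathbb C^4$, so (1) is unchanged.

Since $\pi_i(\mathrm{Spin}(7))=0$ for $i\le6$, $i\ne3$, a $\mathrm{Spin}(7)$-bundle on $K$ is trivial exactly when its class $p_1/2$ vanishes. This class vanishes for our bundle because $c_2(\pi^*M)=0$. It vanishes for $TK$ because $K\subset S^9$ has trivial normal bundle. So both bundles are trivial, and an isometry between them carries $\theta$ to a metric connection on $TK$.

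**(a)** Let $f$ be the quintic polynomial. Let $\Gamma\subset SU(5)$ be generated by the even permutations and by the diagonal matrices of fifth roots of unity with determinant one. It preserves $f$ and the residue form $\Omega$. By uniqueness of the Ricci-flat and Hermitian–Einstein metrics, it also preserves $\omega$ and $\eta$.

Take $E=M$ and $W=TV$. The bundle $TV$ is stable because $V$ has holonomy $SU(3)$. We have
$$D(TV)=10\,c_1(L)^2,\qquad D(M)=\tfrac58\,c_1(L)^2,$$
so (3) holds. We must show that $H^1(\operatorname{End}TV)^\Gamma=0$.

Since $T\mathbb P^4|_V=M^*(1)$, there are dual equivariant sequences
$$0\to TV\to M^*(1)\to\mathcal O(5)\to0,\qquad0\to\mathcal O(-5)\to M(-1)\to\Omega^1_V\to0.\tag{19}$$
The first gives an exact sequence
$$H^0(\Omega^1_V(5))\to H^1(\operatorname{End}TV)\to H^1(\Omega_V^1\otimes M^*(1)).$$
By the second, the last group lies between $H^1(\operatorname{End}M)=0$ and $H^2(M^*(-4))=H^1(M(4))^*$. The group $H^1(M(4))$ vanishes by (16), because $H^1(\mathcal O(4))=0$ and multiplication $H^0(\mathcal O(1))\otimes H^0(\mathcal O(4))\to H^0(\mathcal O(5))$ is onto.

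Thus $H^1(\operatorname{End}TV)$ is an equivariant quotient of
$$H^0(\Omega^1_V(5))=\Big\{\textstyle\sum g_i\,dx_i:\ \deg g_i=4,\ \sum x_ig_i\in\mathbb Cf\Big\}\Big/\mathbb C\,df .$$
The only quintic monomials invariant under the diagonal subgroup are the $x_i^5$ and $x_0\cdots x_4$. The even permutations act transitively on the variables. So every $\Gamma$-invariant form $\sum g_i\,dx_i$ is a combination of $d(\sum x_i^5)$ and $d(x_0\cdots x_4)$. By Euler's formula, the condition $\sum x_ig_i\in\mathbb Cf$ makes it a multiple of $df$. Taking invariants is exact, so $H^1(\operatorname{End}TV)^\Gamma=0$.

By (16) and (19), both pullbacks are equivariantly stably trivial. Theorem 4 and Lemma 10 therefore apply. The connection $A$ is non-flat because $D(M)\neq0$.

Extend $\theta$ trivially to $TK=\underline{\mathbb R}\oplus\pi^*TV$. Then conjugate it by the positive symmetric endomorphism relating $g_\varepsilon$ to $g_\varphi$, which is $\mathrm{Id}+O(\delta)$ in $C^3$. The result is a $g_\varphi$-metric connection within $O(\delta)$ of the pulled-back Levi-Civita connection, and (1) is unchanged.

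For the last assertion, take $s=[\operatorname{Re}\Omega]$, so that $\delta=c\alpha'$. The Hull connection is the metric connection with torsion $-H$. For $\varphi_\varepsilon$, its curvature is the pulled-back curvature of $V$ plus $O(\varepsilon^2)$ [LS, §3.2]. By the $C^3$ estimates, the same holds for $\varphi$. It also holds for $R_\theta$, so the two curvatures differ by $O(\alpha')$. ∎

### Proof of Corollary 3

Before rescaling, the estimates of Theorem 4 show that the diameter is bounded above and below, that $\mathrm{Rm}$ and $F$ are bounded, and that $|H|=O(\varepsilon)$ and $\lambda\asymp\varepsilon$. The Li–Yau eigenvalue estimate depends only on the dimension, a lower Ricci bound and an upper diameter bound. It therefore bounds $\Lambda_1$ below by a positive constant.

Replacing $g$ by $g/\alpha'$ and $H$ by $H/\alpha'$ gives a solution with string constant 1 and the same flux class. This multiplies all lengths by $\sqrt c/\varepsilon$, and the stated estimates follow. ∎
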